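\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{Thm}[subsubsection]{Theorem}
\newtheorem{Pp}[subsubsection]{Proposition}
\newtheorem{Cor}[subsubsection]{Corollary}

\newcommand{\A}{\mathbb A}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Ql}{\overline{\mathbb Q}_\ell}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\Lpsi}{\mathcal L_\psi}
\newcommand{\Hc}{H_c^\bullet}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Swan}{Swan}
\DeclareMathOperator{\Four}{Four}

\title[Equivariant trigonometric sums by fixed points]
{Equivariant Trigonometric Sums by Fixed Points, Franel Numbers,
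and Thom--Boardman Strata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Abstract}

We give a short proof of L.~Ye's equivariant Denef--Loeser formula for
trigonometric sums on a torus, including automorphisms whose order is
divisible by the characteristic. The trace is identified with the ordinary
Euler characteristic of a complex fixed locus, which is then read off from
the classical volume formula. We also give a short proof of Ye's bound on
the Thom--Boardman strata of a multiplication map. It applies to arbitrary
finite-dimensional subspaces of a field, and so answers a question of his.

From these two results we recover the generic ranks of the
$S_3$-equivariant sheaf that enters his conjectural construction of an
automorphic sheaf for $\mathrm G_2$.

\tableofcontents

\section{Introduction}

\subsection{The geometric Langlands setting}
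The automorphic sheaves that should correspond to unipotent Arthur
parameters are known in few cases. For the subregular parameter in type
$\mathrm G_2$, Ye \cite{Ye} proposed a candidate and computed the generic
ranks of its main constituent. The purpose of this article is to simplify
the geometry behind that computation. We do not address the conjecture
itself.

Throughout, $k$ is an algebraically closed field, of characteristic $p>0$
except in Section~\ref{s:TB}, where any characteristic is allowed. We fix
a prime $\ell\neq p$ and a nontrivial Artin--Schreier sheaf $\Lpsi$ on
$\A^1_k$. Coefficients are $\Ql$ unless indicated, and traces on $\Hc$ are
alternating sums.

\subsection{The sheaf arising in type $\mathrm G_2$}
Take a line bundle $\cL$ on a smooth connected projective curve $X$, with
$d=\dim H^0(X,\cL)\geq1$, and consider the $S_3$-invariant map
\[
\phi:H^0(X,\cL)^3\to\bigoplus_{j=0}^3H^0(X,\cL^{\otimes j}),
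\qquad (s_i)\mapsto\prod_i(1+s_i).
\]
Ye's constituent is a Fourier transform relative to a stack of bundles.
After a smooth base change, its restriction to a fibre is
$\Four(\phi_!\Ql[3d])$ up to shift \cite[\S2]{Ye}. We work with it in this
form.

\section{Main results}

Write $\mathrm F_d=\sum_{i=0}^d\binom di^3$ for the $d$-th Franel number.
The next two statements correspond to \cite[Propositions 2.0.1 and
2.0.4]{Ye}.

\begin{Pp}\label{p:ranks}
In the isotypic decomposition
$\Four(\phi_!\Ql[3d])=\bigoplus_\rho\cF_\rho\otimes\rho$, each $\cF_\rho$
is an irreducible perverse sheaf. For $\rho$ trivial, standard and sign,
the generic ranks are respectively
\[
\frac{\mathrm F_d+3(-2)^d+2^{d+1}}6,\qquad
\frac{\mathrm F_d-2^d}3,\qquad
\frac{\mathrm F_d-3(-2)^d+2^{d+1}}6 .
\]
\end{Pp}

\begin{proof}
The nonconstant components of $\phi$ are the elementary symmetric
functions of the $s_i$, computed in an integral domain. They are
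homogeneous and vanish together only at $0$, so $\phi$ is finite. Its
nonempty fibres are the $S_3$-orbits. By the Vandermonde determinant, it
is unramified where the $s_i$ are distinct. Thus $\phi$ is generically a
connected $S_3$-torsor over its image, and $\phi_!\Ql[3d]$ is the
intermediate extension of the local system given by the regular
representation. The Fourier transform preserves irreducible perverse
sheaves \cite[\S1.3.2]{La}, which proves the first assertion.

By perversity, the stalk at a generic linear form $l$ is the single group
$H_c^{3d}(H^0(X,\cL)^3,(l\circ\phi)^*\Lpsi)$. Its character is $(-1)^d$
times the trace given below, and the character table of $S_3$ yields the
ranks.
\end{proof}

\begin{Pp}\label{p:three}
For generic $l$, the trace of $\gamma\in S_3$ on
$\Hc(H^0(X,\cL)^3,(l\circ\phi)^*\Lpsi)$ is $(-2)^d$ for a $3$-cycle, $2^d$
for a transposition, and $(-1)^d\mathrm F_d$ for the identity.
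\end{Pp}

This is deduced in \S\ref{s:app} from the following two theorems.

\subsection{Two geometric theorems}
Let $\Lambda$ be a lattice of rank $n$ and $T=\Spec\ZZ[\Lambda]$. For a
Laurent polynomial $g=\sum c_\lambda t^\lambda$ and a subset
$\Gamma\subset\Lambda_\RR$, put
$g_\Gamma=\sum_{\lambda\in\Gamma}c_\lambda t^\lambda$. Each
$l\in\Lambda^\vee$ gives a derivation
$\partial_lt^\lambda=l(\lambda)t^\lambda$. For a lattice $M$, let $\Vol_M$
be the Haar measure on $M_\RR$ for which $M$ has covolume $1$. It vanishes
on polytopes of dimension less than the rank of $M$.

Given $f\in k[\Lambda]$, let $\Delta$ be the convex hull of $0$ and the
support of $f$. We call $f$ \emph{nondegenerate at infinity} if $f_\Gamma$
has no critical point on $T_k$ whenever $\Gamma$ is a face of $\Delta$
with $0\notin\Gamma$. Here is the main theorem.

\begin{Thm}\label{t:main}
Let $f$ be nondegenerate at infinity, and let $\gamma\in\Aut(\Lambda)$ be
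an element of finite order fixing $f$. Let $r$ be the rank of
$\Lambda^\gamma$. Then
\[
\Tr(\gamma;\Hc(T_k,f^*\Lpsi))
=(-1)^r\det(1-\gamma;\Lambda/\Lambda^\gamma)\;
r!\,\Vol_{\Lambda^\gamma}(\Delta^\gamma).
\]
\end{Thm}

This contains \cite[Th\'eor\`eme 2.1.1]{Ye}. The hypothesis there is that,
for each face $\Gamma\not\ni0$, the divisor $f_\Gamma=0$ is smooth and
some $l\in\Lambda^\vee$ takes a constant value $a$ prime to $p$ on
$\Gamma$. Then $\partial_lf_\Gamma=af_\Gamma$, so a critical point would
be a singular point of the divisor. Hence our hypothesis holds. The
formula there is
\[
(-1)^n\det(\gamma;\Lambda)
\det(1-\gamma;(\Delta^\gamma-\Delta^\gamma)^\perp)
(\dim\Delta^\gamma)!\Vol(\Delta^\gamma),
\]
with volume measured in the span of $\Delta^\gamma$. Nonreal eigenvalues
of $\gamma$ come in conjugate pairs, so $\det(\gamma;\Lambda)=(-1)^{n-r}$.
The two expressions therefore agree if $\dim\Delta^\gamma=r$. Both vanish
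otherwise. The version in terms of Ehrhart series,
\cite[Th\'eor\`eme 5.0.2]{Ye}, is Corollary~\ref{c:ehrhart}.

The case $\gamma=1$ is due to Denef and Loeser \cite{DL}. Ye starts from
their tameness theorem, lifts a generic fibre of $f$ to the Witt vectors,
and compactifies it equivariantly. In characteristic zero he then resolves
the logarithmic de Rham complex, applies toric vanishing, and extracts the
trace from an equivariant Ehrhart series. The characteristic zero formula
is due to Stapledon \cite{St}.

We keep two ideas from these works: the use of the
Grothendieck--Ogg--Shafarevich formula \cite{DL}, and lifting to the Witt
vectors \cite{Ye}. The rest is replaced by two observations.
\begin{itemize}
\item Over $\CC$, an invariant nondegenerate polynomial stays
nondegenerate on each component of $T^\gamma$. The trace is therefore a
sum of ordinary Euler characteristics (Proposition~\ref{p:complex}). No de
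Rham cohomology, coherent cohomology or Ehrhart theory is needed.
\item If one lifts the function $f$, rather than one fibre, a single
properness argument gives nondegeneracy of the fibres and local constancy
of their cohomology near infinity (Proposition~\ref{p:family}). The
compactification need not be equivariant. Tameness follows from
Abhyankar's lemma, by a device of Katz \cite[\S4.7]{Ka}.
\end{itemize}
The proof uses no theorem of \cite{DL}, \cite{St} or \cite{Ye}.

\subsubsection{Verifying nondegeneracy}
To apply Theorem~\ref{t:main} to $l\circ\phi$, one needs a Bertini theorem
in characteristic $p$. For a morphism $m$ of smooth varieties, let
$\Sigma^r(m)$ be the locus where its differential has rank $r$.

\begin{Thm}\label{t:TB}
Let $\cK$ be any field containing $k$, and let $(V_i)_{i\in I}$ be a
nonempty finite family of nonzero finite-dimensional $k$-subspaces of
$\cK$. Let $W$ be the span of the products $\prod_iv_i$, $v_i\in V_i$.
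Then the multiplication map $m:\prod_i\PP(V_i)\to\PP(W)$ satisfies
$\dim\Sigma^r(m)\leq r$ for all $r\geq0$.
\end{Thm}

Ye proves two special cases \cite[3.2.4 and 3.2.8]{Ye} and asks whether
the general statement holds \cite[Question 3.2.2]{Ye}. We borrow from his
second case the idea of removing poles one at a time. By first restricting
to a curve, we can apply it to the whole image of the differential, and
no case distinctions remain.

\section{Thom--Boardman stratification}\label{s:TB}

For $v=([v_i])\in\prod_i\PP(V_i)$, put
$W_v=\sum_iV_i\prod_{j\neq i}v_j\subset W$. By the Leibniz rule,
$v\in\Sigma^r(m)$ if and only if $\dim W_v=r+1$.

\subsection{The dimension bound}
\begin{proof}[Proof of Theorem~\ref{t:TB}]
We first reduce to $\cK=k(X)$, with $X$ a smooth connected projective
curve. Let $A\subset\cK$ be the $k$-algebra generated by the $V_i$. The
case $A=k$ is trivial. Otherwise, choose finitely many closed points of
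$\Spec A$ at which no nonzero element of $W$ vanishes simultaneously. Any
finite set of closed points of an irreducible variety of positive
dimension lies on an irreducible curve \cite[Corollary 1.9]{CP}.
Restriction to such a curve is a ring homomorphism $A\to k(X)$ that is
injective on $W$, and hence on each $V_i$. Replacing these spaces by their
images does not change $m$.

Now view all the $V_i$ as spaces of sections of one line bundle
$\mathcal O_X(D)$. Let $\nu_x(w)\in[0,\deg D]$ be the order of vanishing
at $x$ of a nonzero section $w$.

Let $v\in\Sigma^r(m)$. The space of rational functions
$E=\sum_iV_i/v_i$ contains $k$ and has dimension $r+1$. If it contains a
nonconstant function, choose a pole of that function, pass to the subspace
of functions regular there, and repeat. The dimension drops at each step.
Adding arbitrary points if necessary, we obtain $x_1,\dots,x_r\in X$ such
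that every element of $E$ regular at all the $x_j$ is constant. Put
$a_{ij}=\nu_{x_j}(v_i)$. If $w_i\in V_i$ satisfies
$\nu_{x_j}(w_i)\geq a_{ij}$ for all $j$, then $w_i/v_i$ is such an
element, so $[w_i]=[v_i]$. In other words, $v$ is the only point above
$(x_j)$ in the closed set
\[
Y_a=\Bigl\{(w,y)\in\prod_i\PP(V_i)\times X^r:\
\nu_{y_j}(w_i)\geq a_{ij}\text{ for all }i,j\Bigr\}.
\]
The points of $Y_a$ that are isolated in their fibre over $X^r$ form an
open subset quasi-finite over $X^r$, hence of dimension at most $r$. There
are finitely many matrices $a$, and the projections of these subsets cover
$\Sigma^r(m)$.
\end{proof}

\subsection{A Bertini theorem}
\begin{Cor}\label{c:bertini}
For generic $l\in W^\vee$, we have $l(W_v)\neq0$ for every $v$.
\end{Cor}

\begin{proof}
The pairs $(v,l)$ with $v\in\Sigma^r(m)$ and $l(W_v)=0$ form a variety of
dimension at most $r+(\dim W-r-1)<\dim W$.
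\end{proof}

\section{Equivariant Euler--Poincar\'e characteristic}

Let $\Delta\subset\Lambda_\RR$ be a lattice polytope. A Laurent polynomial
$g$ over an algebraically closed field is \emph{$\Delta$-regular} if it is
supported in $\Delta$ and, for every nonempty face $\Gamma$ (including
$\Delta$), $g_\Gamma$ and $dg_\Gamma$ have no common zero on the torus.
Taking $\Gamma$ to be a vertex shows that $\Delta$ is then the Newton
polytope of $g$.

\subsection{Characteristic zero}
We use two classical facts. First, if $\gamma$ is an automorphism of
finite order of a complex affine variety $Y$, then
\begin{equation}\label{e:lef}
\Tr(\gamma;\Hc(Y))=\chi_c(Y^\gamma).
\end{equation}
(Triangulate an equivariant compactification so that $\gamma$ is
simplicial, the boundary is a subcomplex, and stable simplices are fixed
pointwise. Then take the trace on relative cochains.) Second, for a
$\Delta$-regular $g\in\CC[\Lambda]$, the formula of Kouchnirenko and
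Khovanskii \cite{Ko,Kh} reads
\begin{equation}\label{e:KK}
\chi_c(\{x\in T_\CC:g(x)\neq0\})=(-1)^n\,n!\Vol_\Lambda(\Delta).
\end{equation}
If $\dim\Delta<n$, the variety has a factor $\CC^\times$ and both sides
are $0$. If $n=0$, both sides are $1$.

\begin{Pp}\label{p:complex}
Let $g\in\CC[\Lambda]$ be $\Delta$-regular and fixed by an element
$\gamma\in\Aut(\Lambda)$ of finite order, with $\Lambda^\gamma$ of rank
$r$. Then
\[
\Tr(\gamma;\Hc(\{g\neq0\}))
=(-1)^r\det(1-\gamma;\Lambda/\Lambda^\gamma)\;
r!\,\Vol_{\Lambda^\gamma}(\Delta^\gamma).
\]
\end{Pp}

\begin{proof}
Let $\pi:\Lambda_\RR\to\Lambda_\RR^\gamma$ be the average of the powers of
$\gamma$. Since $\Delta$ is convex and $\gamma$-stable,
$\pi(\Delta)=\Delta^\gamma$. Put
$\Lambda_\gamma=\Lambda/(1-\gamma)\Lambda$. Its quotient by torsion is
$M=\pi(\Lambda)$, and we let $e$ be the order of the torsion. The fixed
locus $T_\CC^\gamma=\Hom(\Lambda_\gamma,\CC^\times)$ consists of $e$
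cosets of the torus $T_0$ with character lattice $M$.

For $a\in T_\CC^\gamma$, we claim that the function $g^a(x)=g(ax)$ on
$T_0$ is $\Delta^\gamma$-regular. It is supported in $\pi(\Delta)$. If
$\Phi$ is a face of $\Delta^\gamma$, then $\Gamma=\Delta\cap\pi^{-1}\Phi$
is a $\gamma$-stable face of $\Delta$, and $(g^a)_\Phi(x)=g_\Gamma(ax)$.
As $g_\Gamma$ is invariant, its differential at the fixed point $ax$ is an
invariant linear form. By averaging, this form is zero as soon as it kills
the invariant vectors, which are the vectors tangent to $aT_0$. A common
zero of $(g^a)_\Phi$ and its differential would thus give a common zero of
$g_\Gamma$ and $dg_\Gamma$. This proves the claim.

By \eqref{e:lef}, and \eqref{e:KK} applied to each coset, the trace is
\[
e\,(-1)^rr!\Vol_M(\Delta^\gamma)
=(-1)^r\,e\,[M:\Lambda^\gamma]\;r!\Vol_{\Lambda^\gamma}(\Delta^\gamma).
\]
Finally, $e\,[M:\Lambda^\gamma]$ is the index of $\Lambda^\gamma$ in
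$\Lambda_\gamma$. This is the order of the cokernel of $1-\gamma$ on
$\Lambda/\Lambda^\gamma$, namely
$|\det(1-\gamma;\Lambda/\Lambda^\gamma)|$. The determinant is positive,
because the only possible real eigenvalue of $\gamma$ on this quotient is
$-1$.
\end{proof}

\subsection{Mixed characteristic}
Let $f$ and $\Delta$ be as in Theorem~\ref{t:main}, and let $R$ be the
ring of Witt vectors of $k$. Replace each coefficient of $f$ by its
Teichm\"uller representative. This gives $\hat f:T_R\to\A^1_R$, which has
the same support as $f$ and is fixed by every lattice automorphism fixing
$f$.

\begin{Pp}\label{p:family}
There is a closed subset $B\subset\PP^1_R$, disjoint from the section
$\infty$, such that $S=\A^1_R\setminus B$ has the following properties.
\begin{enumerate}
\item[(i)] For every geometric point $c$ of $S$, the polynomial $\hat f-c$
is $\Delta$-regular.
\item[(ii)] The sheaves $R^i\hat f_!\Ql$ are lisse on $S$.
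\item[(iii)] The restriction to $S_k$ of any lisse sheaf on $S$ is tame at
$\infty$.
\end{enumerate}
\end{Pp}

\begin{proof}
We recall the usual toric construction \cite[\S\S2.6, 3.1, 3.4]{Fulton}.
Choose a complete nonsingular fan such that, on each cone $\sigma$, the
function $l\mapsto\min_\Delta l$ is evaluation at a vertex $\mu_\sigma$.
The associated toric scheme $P\supset T_R$ is smooth and proper over $R$.
It carries a line bundle in which each $g$ supported in $\Delta$ defines a
section $[g]$, given by $t^{-\mu_\sigma}g$ in the chart of $\sigma$. The
orbit $O_\sigma=\Spec R[\sigma^\perp\cap\Lambda]$ is a smooth quotient of
$T_R$, and
\begin{equation}\label{e:orbit}
[g]|_{O_\sigma}=t^{-\mu_\sigma}g_\Gamma,\qquad
\Gamma=\Delta\cap(\mu_\sigma+\sigma^\perp).
\end{equation}
Here $\Gamma$ is a face of $\Delta$, and every face occurs for some
$\sigma$.

Let $C\subset P$ be the common zero scheme of the sections
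$[\partial_l\hat f]$, $l\in\Lambda^\vee$. By \eqref{e:orbit}, the section
$[1]$ vanishes exactly on the orbits with $0\notin\Gamma$. So
nondegeneracy at infinity says that $C\cap\{[1]=0\}$ has empty special
fibre. This intersection is proper over the local ring $R$, so it is
empty. Thus $[\hat f]/[1]$ is a morphism $C\to\A^1_R$. Let $B$ be its
image, which is closed in $\PP^1_R$ because $C$ is proper.

(i) Suppose that $(\hat f-c)_\Gamma$ and its differential vanish at a
point of the torus. By \eqref{e:orbit}, the image of this point in a
corresponding orbit $O_\sigma$ lies in $C$ and satisfies $[\hat f]=c[1]$.
Hence $c\in B$.

(ii) Let $Z\subset P\times_RS$ be defined by $[\hat f]=c[1]$, where $c$ is
the coordinate on $S$. Its intersection with $T_S$ is an open subset
$j:\hat f^{-1}(S)\hookrightarrow Z$. Let $D_1,D_2,\dots$ be the components
of $P\setminus T_R$. Their nonempty intersections are orbit closures,
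smooth over $R$. By (i) and \eqref{e:orbit}, at each geometric point of
$Z$ the local equation has nonzero differential along the orbit through
that point. By the Jacobian criterion, $Z$ and all the
$Z\cap D_{a_1}\cap\dots\cap D_{a_q}$ are smooth over $S$. They are also
proper, so their cohomology sheaves on $S$ are lisse. Now use the
resolution
\[
0\to j_!\Ql\to(\Ql)_Z\to\bigoplus_a(\Ql)_{Z\cap D_a}
\to\bigoplus_{a<b}(\Ql)_{Z\cap D_a\cap D_b}\to\cdots.
\]

(iii) Let $A$ be the strict henselization of $\PP^1_R$ at the point
$\infty$ of the special fibre, and put $u=1/c$. Since $B$ is closed and
misses this point, $\Spec A[1/u]$ maps to $S$. The regular divisor $u=0$
has generic point of characteristic zero, so every finite \'etale cover of
$\Spec A[1/u]$ is tame along it. By Abhyankar's lemma
\cite[XIII, 5.3]{SGA1}, the tame fundamental group of the complement of a
regular divisor in a regular strictly local scheme of residue
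characteristic $p$ is $\prod_{q\neq p}\ZZ_q(1)$. The inertia group of
$\PP^1_k$ at $\infty$ is $\pi_1(\Spec(A/pA)[1/u])$. It acts through the
preceding group, so its wild subgroup acts trivially.
\end{proof}

\section{Equivariant trigonometric sums}

\begin{proof}[Proof of Theorem~\ref{t:main}]
For a constructible sheaf $\cF$ on $\A^1_k$ of generic rank $a$, the
Grothendieck--Ogg--Shafarevich formula \cite[(2.2.1.2)]{La} is
\[
\chi_c(\cF)=a-\Swan_\infty\cF
-\sum_{x\in k}(a-\dim\cF_x+\Swan_x\cF).
\]
Suppose that $\cF$ is tame at $\infty$. Tensoring with $\Lpsi$ leaves the
finite terms unchanged and raises $\Swan_\infty$ from $0$ to $a$. Hence
$\chi_c(\cF\otimes\Lpsi)=\chi_c(\cF)-a$.

By Proposition~\ref{p:family} and base change, this applies to each
eigensheaf of $\gamma$ in $R^if_!\Ql$. Multiply by the eigenvalue and by
$(-1)^i$, and sum. The projection formula gives
\[
\Tr(\gamma;\Hc(T_k,f^*\Lpsi))
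=\Tr(\gamma;\Hc(T_k))-\Tr(\gamma;(Rf_!\Ql)_{\bar\eta}),
\]
where $\bar\eta$ is a geometric generic point of $\A^1_k$.

Let $K$ be an algebraic closure of $R[1/p]$. Choose $c\in S(K)$ and put
$g=\hat f-c$. The first trace on the right is the same for $T_k$ and
$T_K$, since in both cases $H_c^{2n-i}$ is dual to
$\bigwedge^i\Lambda\otimes\Ql$. The second is unchanged when $\bar\eta$ is
replaced by $c$, since the eigensheaves of $\gamma$ in $R^i\hat f_!\Ql$
are lisse on the irreducible scheme $S$. By excision,
\[
\Tr(\gamma;\Hc(T_k,f^*\Lpsi))
=\Tr(\gamma;\Hc(\{x\in T_K:g(x)\neq0\})).
\]
The polynomial $g$ is invariant and $\Delta$-regular. Its coefficients lie
in a countable algebraically closed subfield of $K$, which we embed in
$\CC$. Regularity and \'etale cohomology are unaffected by extension of
algebraically closed fields, so Proposition~\ref{p:complex} completes the
proof.
\end{proof}

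For completeness we deduce the formulation by Ehrhart series, which is not
used below. The polynomiality assertion is due to Stapledon \cite{St}. We
obtain it from a Koszul complex, as in \cite{Ko}.

\begin{Cor}\label{c:ehrhart}
Let $f$ be nondegenerate at infinity and fixed by a finite group
$G\subset\Aut(\Lambda)$. Put $\rho=\Lambda\otimes\Ql$ and
$\det(1-s\rho)=\sum_i(-s)^i\bigwedge^i\rho$. Then the series of virtual
representations of $G$
\[
\varphi(s)=(1-s)\det(1-s\rho)\sum_{q\geq0}\Ql[q\Delta\cap\Lambda]\,s^q
\]
is a polynomial, and
$\Hc(T_k,f^*\Lpsi)=(-1)^n\det(\rho)\varphi(1)$ as virtual representations.
\end{Cor}

\begin{proof}
The representations defining $\varphi$ come from $\ZZ$, so we may check
polynomiality over $\CC$. The polynomial $g\in\CC[\Lambda]$ above is
$G$-invariant. Consider the finitely generated graded ring
$N=\bigoplus_q\CC[q\Delta\cap\Lambda]y^q$. The orbits of the toric variety
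$\Proj N$ correspond to the faces of $\Delta$, so by regularity the
elements $yg$ and $y\partial_lg$ have no common zero on it. Their
equivariant Koszul complex
$N\otimes\bigwedge^\bullet(\CC\oplus\Lambda_\CC^\vee)$ therefore has
finite-dimensional homology. Its graded Euler characteristic is
$\varphi(s)$, because $\rho$ is self-dual.

The trace of $\gamma\in G$ on $\varphi(s)$ is
\[
\det(1-s\gamma;\Lambda/\Lambda^\gamma)\,(1-s)^{r+1}
\sum_q|q\Delta^\gamma\cap\Lambda^\gamma|\,s^q.
\]
We have $|q\Delta^\gamma\cap\Lambda^\gamma|
=\Vol_{\Lambda^\gamma}(\Delta^\gamma)q^r+o(q^r)$. As $s\to1^-$, the trace
thus tends to $\det(1-\gamma;\Lambda/\Lambda^\gamma)\,
r!\Vol_{\Lambda^\gamma}(\Delta^\gamma)$. Compare with
Theorem~\ref{t:main}.
\end{proof}

\subsection{Applications}\label{s:app}
Let $\gamma$ be a permutation of a nonempty finite set $I$. Let
$(V_i)_{i\in I}$ be finite-dimensional subspaces of a field
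$\cK\supset k$, with $1\notin V_i$ and $V_{\gamma(i)}=V_i$. For an orbit
$O$ of $\gamma$, let $d_O$ be the common dimension of the $V_i$ with
$i\in O$. Let $W$ be the span of the products of the spaces $k\oplus V_i$,
and define
\[
\phi:\prod_iV_i\to W,\qquad (v_i)\mapsto\prod_i(1+v_i).
\]
The next proposition covers both settings of
\cite[Propositions 5.1.6 and 5.1.8]{Ye}: take for $\cK$ the fraction field
of a symmetric algebra, or of $\bigoplus_jH^0(X,\cL^{\otimes j})$. As in
\cite{Fu} and \cite{Ye}, we cut the vector space into tori. Thanks to
Theorem~\ref{t:TB}, no special choice of bases is required.

\begin{Pp}\label{p:trace}
Take one variable $x_O$ for each orbit, and put $h=\sum_O|O|x_O$. For
generic $l\in W^\vee$, the trace of $\gamma$ on
$\Hc(\prod_iV_i,(l\circ\phi)^*\Lpsi)$ is the coefficient of
$\prod_Ox_O^{d_O}$ in $\prod_O(x_O-h)^{d_O}$.
\end{Pp}

\begin{proof}
Choose bases $B_i$ of $V_i$ with $B_{\gamma(i)}=B_i$. Take $l$ so that
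Corollary~\ref{c:bertini} holds for the spans of every family of nonempty
subsets $E_i\subset B_i\cup\{1\}$. These are finitely many generic
conditions.

For subsets $J_i\subset B_i$, let $T_J$ be the torus of points
$v_i=\sum_{b\in J_i}t_{i,b}b$ with all $t_{i,b}\neq0$. Put
$f=(l\circ\phi)|_{T_J}$. The conditions for singletons $E_i=\{b_i\}$ say
that all the coefficients $l(\prod b_i)$ are nonzero. So the polytope
$\Delta$ of $f$ is the product of the standard simplices in the
$\RR^{J_i}$. A face $\Gamma$ corresponds to nonempty subsets
$E_i\subset J_i\cup\{1\}$, and
\[
f_\Gamma=l\Bigl(\prod_iu_i\Bigr),\qquad
u_i=\sum_{b\in E_i}t_{i,b}b\neq0,\qquad t_{i,1}=1.
\]
At a critical point, $l(b\prod_{j\neq i}u_j)=0$ for all $i$ and all
$b\in E_i\setminus\{1\}$. If $0\notin\Gamma$, some $E_i$ does not contain
$1$, and the equations for that $i$ give $l(\prod u_j)=0$. By linearity,
the equations then hold for $b=1$ too, whenever $1\in E_i$. This
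contradicts the choice of $l$. Hence $f$ is nondegenerate at infinity.

The tori $T_J$ stratify $\prod V_i$ and are permuted by $\gamma$, so only
the stable ones contribute to the trace. For these, $J_i$ depends only on
the orbit $O$ of $i$. Call its size $n_O$. Then
$\Lambda=\bigoplus_O(\ZZ^O)^{n_O}$, and
\[
r=\sum_On_O,\quad
\det(1-\gamma;\Lambda/\Lambda^\gamma)=\prod_O|O|^{n_O},\quad
\Vol_{\Lambda^\gamma}(\Delta^\gamma)=\prod_O\frac1{n_O!}.
\]
By Theorem~\ref{t:main}, the total trace is
\[
\sum_{0\leq n_O\leq d_O}\Bigl(\sum_On_O\Bigr)!\,
\prod_O\binom{d_O}{n_O}\frac{(-|O|)^{n_O}}{n_O!}.
\]
This is the number $\mathcal C_\gamma((d_O)_O)$ of \cite{Ye}. To see that
it is the stated coefficient, expand each $(x_O-h)^{d_O}$ by the binomial
theorem, and then $(-h)^{\sum n_O}$ by the multinomial theorem.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:three}]
Take $V_1=V_2=V_3=H^0(X,\cL)$. For a $3$-cycle, a transposition and the
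identity, the polynomial of Proposition~\ref{p:trace} is respectively
\[
(-2x)^d,\qquad (2y)^d(x+y)^d,\qquad (-1)^d(x+y)^d(y+z)^d(z+x)^d.
\]
The coefficient of $x^d$ in the first is $(-2)^d$, and that of $(xy)^d$ in
the second is $2^d$. In the third, $(xyz)^d$ arises exactly from the
products $x^iy^{d-i}\cdot y^iz^{d-i}\cdot z^ix^{d-i}$, so its coefficient
is $(-1)^d\sum_i\binom di^3$.
\end{proof}

\end{document}
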